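\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof:} }

\begin{document}

\centerline{\Large\bf LOCAL TIMES OF REVERSIBLE MARKOV CHAINS}
\medskip
\centerline{\Large\bf AND OF BROWNIAN MOTION AT MIDPOINTS}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} In the classical invariance principles for local times the error is about the square root of the local time. We show that this error disappears if the number of crossings of an edge is compared with the local time of the diffusion at the midpoint of that edge. For the random walk on an arbitrary electrical network the two fields can be coupled with a logarithmic error and absolute constants. Hence the Ray--Knight isomorphism holds for discrete crossing numbers up to such an error. For transient nearest neighbor walks and the Bessel process the best possible error is $\log\log R$. For the simple random walk at a fixed time the error is bounded in probability, uniformly in space.

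\bigskip
\noindent Running head: Local times and midpoints.

\section{Introduction}

Let $(V,E)$ be a connected, locally finite simple graph with conductances $\omega_e>0$, and put $\omega_x=\sum_y\omega_{xy}$. We consider the Markov chain $X_0=o,X_1,\ldots$ with
$$
\bp(X_{n+1}=y\mid X_n=x)=\omega_{xy}/\omega_x .
$$
Apart from holding steps, this is the general reversible chain with finitely many possible moves from each state. One example is the nearest neighbor (NN) walk on $\{0,1,\ldots\}$, which moves from 0 to 1 and from $R\geq1$ to $R\pm1$ with probabilities $1/2\pm p_R$. Write $\xi(x,n)$ for the number of visits to $x$ up to time $n$. For a Wiener process $W$, or a Bessel process $Y_\nu$ of order $\nu$, write $\eta(x,t)$ for the occupation density.

Our starting point is the following result of Cs\'aki, F\"oldes and R\'ev\'esz.

\smallskip\noindent{\bf Theorem A:} (\cite{CFR}) {\it Let $\nu>0$ and let $X_n$ be the NN walk embedded in $Y_\nu$ at the integers. Then almost surely $Y_\nu(n)-X_n=O(n^{1/4+\eps})$ for every $\eps>0$, and}
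$$
\xi(R,\infty)-\eta(R,\infty)=O(R^{1/2}\log R).
$$

Invariance principles of this kind go back to R\'ev\'esz \cite{Re}; see also Bass and Khoshnevisan \cite{BK}. For the simple random walk, Cs\"org\H o and Horv\'ath obtained the following rate.

\smallskip\noindent{\bf Theorem B:} (\cite{CH}) {\it There is a construction with}
$$
\sup_{x\in{\mathbb Z}}|\xi(x,n)-\eta(x,n)|=O(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4})\quad{\rm a.s.}
$$

No construction can lower the exponent $1/4$. Indeed, $\xi(1,n)-\xi(0,n)$ and $\eta(1,n)-\eta(0,n)$ have limit laws on the scale $n^{1/4}$ that differ by a factor $\sqrt2$ (see \cite{CCFR}). We show that this obstruction comes only from the points at which $\eta$ is evaluated.

Replace each edge $e$ by a segment of resistance $1/\omega_e$ with midpoint $m_e$. Let $Y$ be Brownian motion on the resulting metric graph, started at $o$, with local times $L_t(\cdot)$ (cf. Lupu \cite{Lu}). We need only one property of $Y$. Observed on the vertices and midpoints, with local times as holding times, it is the Markov jump process with rate $2\omega_e$ in both directions between $m_e$ and each end of $e$. Observed on $V$ alone, it therefore jumps across $e$ at rate $\omega_e$, and its jump chain has the law of $X$.

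Fix $s\geq0$ and weights $\mu_x\geq0$. If the network is recurrent, assume $\mu\not\equiv0$. Let
\begin{equation}\label{T}
T=\inf\Big\{t:\ \sum_{x\in V}\mu_xL_t(x)>s\Big\},
\end{equation}
or the lifetime of $Y$ if there is no such $t$. The walk $X$ is stopped by the same rule, after giving it exponential holding times of rate $\omega_x$. The main cases are these:
\begin{itemize}
\item $s=0$ gives the hitting time of a set, or the whole of a transient path;
\item $\mu_x=\omega_x$ gives an independent Poisson number of steps with mean $s$;
\item $\mu=1_{\{o\}}$ gives the inverse local time at $o$.
\end{itemize}
Let $N_e$ be the number of crossings of $e$, in either direction, by the stopped walk, and put
$$
\Lambda_e=2\omega_eL_T(m_e).
$$
The number of visits to $x$ is within 1 of $\frac12\sum_{e\ni x}N_e$.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $u_e\geq1$ and $w_e=\bp(N_e>0)$. Then $X$ and $Y$ can be constructed on one probability space so that
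\begin{equation}\label{main}
\bp\big(|N_e-\Lambda_e|>Cu_e\ \hbox{for some }e\big)\leq C\Big(\sum_ew_e\,e^{-u_e}\Big)^{1/2}.
\end{equation}
If the series converges, there is also a construction in which almost surely $|N_e-\Lambda_e|\leq Cu_e$ for all but finitely many $e$. When $s=0$, both statements remain true with
\begin{equation}\label{refined}
w_e=\bp(N_e>0)\,\frac{\log(2g_e)}{g_e},\qquad g_e=\be(N_e\mid N_e>0).
\end{equation}
\end{theorem}

Thus the error is at most logarithmic in the expected number of distinct edges crossed, however large the local times are. This is the order familiar from Koml\'os, Major and Tusn\'ady \cite{KMT}, and it cannot be improved for all networks (Section 6). By (\ref{refined}), edges that are crossed often allow a smaller error. To apply this on the line, put
$$
\bar\eta(x,t)=\frac{\eta(x-1/2,t)+\eta(x+1/2,t)}2 .
$$

\begin{theorem}
Let $\nu>0$, $B=2\nu+1$, and let $X_n$ be an NN walk with $-1/2<p_R\leq1/2$ and
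\begin{equation}\label{cond}
\sum_{R\geq1}R\Big(p_R-\frac B{4R}\Big)^2<\infty .
\end{equation}
Then $X_n$ and $Y_\nu$ can be constructed so that
$$
\xi(R,\infty)-\bar\eta(R,\infty)=O(\log\log R)\quad{\rm a.s.}
$$
For every construction,
$$
\limsup_{R\to\infty}\frac{|\xi(R,\infty)-\bar\eta(R,\infty)|}{\log\log R}\geq\frac1{100}\quad{\rm a.s.}
$$
\end{theorem}

Condition (\ref{cond}) holds if $p_R=B/(4R)+O(R^{-\gamma})$ with $\gamma>1$, so it covers the walk of Theorem A. For the simple random walk, no growing error term is needed at all.

\begin{theorem}
For every $\eps>0$ there is a $K$ such that, for every $n$, a simple symmetric random walk and a Wiener process can be constructed with
$$
\bp\Big(\sup_{x\in{\mathbb Z}}|\xi(x,n)-\bar\eta(x,n)|>K\Big)\leq\eps .
$$
\end{theorem}

These theorems concern the local time field at one time, which may be infinite. We do not claim that the paths are close in our constructions, or that Theorem 1.3 holds for all $n$ simultaneously.

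Several ingredients are known. The joint law of local times, crossings and last exits is taken from Huang, Kious, Sidoravicius and Tarr\`es \cite{HKST}, who use a path count of Keane and Rolles. The branching description of crossings is due to Knight \cite{Kn}. A sum over two neighboring levels already occurs in the Gaussian approximation of \cite{CCFR}. Hellinger comparisons of lattice and Gaussian laws are standard in the theory of statistical experiments \cite{BCLZ}, and a displacement is traded against a change of law in \cite{Dep}. The main new point is that, given the local times at the vertices and the net currents, $N_e$ and $\Lambda_e$ have the same Gaussian approximation.

Section 2 contains two lemmas on couplings. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 6 gives consequences. The letters $C,c$ denote positive constants that may vary.

\section{Preliminaries}

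We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$ and $H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$, and $\KL(P\|Q)$ for the relative entropy. Recall that
$$
\|P-Q\|\leq H(P,Q),\qquad H(P,Q)^2\leq\min\big(2\|P-Q\|,\KL(P\|Q)\big).
$$
Moreover, $H^2$ is jointly convex, is subadditive over products, and does not increase under a Markov kernel.

Call two laws on the line {\it $u$-close} if they can be coupled with distance at most $u$ almost surely. Put
$$
d_u(P,Q)=\inf\{H(P',Q):\ P'\hbox{ is $u$-close to }P\}.
$$

\begin{lemma}
The function $d_u$ is symmetric, and $d_{u+v}(P,P'')\leq d_u(P,P')+d_v(P',P'')$. Its square is jointly convex, so it does not increase under convolution with a common law. For any coupling $(U,U')$ of $P$ and $Q$ we have $d_u(P,Q)^2\leq2\bp(|U-U'|>u)$.
\end{lemma}

\proof If two laws are $u$-close, each is the image of the other under a kernel that moves no point by more than $u$. Such a kernel does not increase $H$, which gives the first two claims. Convexity follows from that of $H^2$. For the last claim, replace $U$ by $U'$ whenever $|U-U'|\leq u$. $\Box$

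\medskip
Let $\gamma_v$ be the centered normal law with variance $v$.

\begin{lemma}
Given $A\geq1$ and $\theta>0$, there are $C,c>0$ with the following property. Let $v,D\geq1$. Suppose that either $D>v/A$, or $P$ has a log-concave density whose right logarithmic derivative $\psi$ satisfies
\begin{equation}\label{psi}
|v\psi(x)+x|\leq A(D+x^2/v),\qquad |x|\leq v/A .
\end{equation}
Then for all $u\geq0$,
\begin{equation}\label{gauss}
d_u(P,\gamma_v)^2\leq Cv^{-1}e^{\theta D-c\min(u,v)} .
\end{equation}
The same holds, with $d_{u+2}$ on the left, for a log-concave law $p$ on a half-infinite lattice of span $h\leq2$. In that case $\psi(x)=h^{-1}\log(p(k+h)/p(k))$ for $k\leq x<k+h$.
\end{lemma}

\proof If $D>v/(32A^2)$, the right side of (\ref{gauss}) exceeds 2 for suitable constants. So let $D\leq v/(32A^2)$. We may assume that $\theta\leq1/8$ and $u\leq b:=v/(4A)$. Put $I=[-b,b]$.

By (\ref{psi}), $v\psi(x)\leq-x/2$ for $4AD\leq x\leq b$, and symmetrically on the left. As $\psi$ is non-increasing, the density $f$ satisfies $f(y+t)\leq e^{-t^2/(4v)}f(y)$ for $y\geq4AD$ and $0\leq t\leq b-4AD$. Therefore
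\begin{equation}\label{tail}
P(|x|>4AD+t)\leq e^{-t^2/(4v)},\qquad0\leq t\leq b-4AD .
\end{equation}
Since $4AD\leq b/2$, conditioning $P$ or $\gamma_v$ on $I$ changes it by at most $Ce^{-cv}$ in $H^2$. Call the conditioned laws $P_I$ and $\gamma_I$.

For $x\in I$, let $\chi(x)$ be the point of $[\psi(x+u),\psi(x-u)]$ nearest to $-x/v$. The function $\chi$ is non-increasing. Let $P^*$ be the law on $I$ with logarithmic derivative $\chi$. In the likelihood ratio order, $P^*$ lies between the translates of $P_I$ by $-u$ and by $u$. So the quantile functions of $P^*$ and $P_I$ differ by at most $u$.

Put $J=D+x^2/v$. The interval defining $\chi(x)$ contains $\psi(x)$, so $|v\chi(x)+x|\leq AJ$. By (\ref{psi}) and $u\leq b$, it contains $-x/v$ when $J\leq u/(4A)$. The logarithmic Sobolev inequality for a Gaussian law restricted to an interval \cite{BE} now gives
$$
\KL(P^*\|\gamma_I)\leq\frac v2\int\Big(\chi+\frac xv\Big)^2dP^*\leq\frac{A^2}{2v}\int_{J>u/(4A)}J^2\,dP^* .
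$$
The argument for (\ref{tail}) applies to $P^*$, now for all $t\geq0$. Hence $J$ is stochastically smaller than $2D+8{\cal E}$, where $\cal E$ is standard exponential. The last integral is therefore at most $Ce^{\theta D-cu}$, and Lemma 2.1 gives (\ref{gauss}).

In the lattice case, take the density proportional to the log-linear interpolation of $p$. Let $q(k)$ be its mass on $[k,k+h)$. Then $q(k)/p(k)$ is non-increasing and $q(k)/p(k+h)$ is non-decreasing. So $p$ lies stochastically between $q$ and its translate by $h$, and is $h$-close to the interpolated law. $\Box$

\section{Proof of Theorem 1.1}

We first take for $X$ the walk embedded in $Y$, and put $\ell_x=L_T(x)$. For each visited vertex other than the terminal one, mark the last departure from it. Let $k_{xy}$ be the number of unmarked steps from $x$ to $y$. Let $\cal G$ be generated by the $\ell_x$, the directed edges used by the marked steps, and the differences $k_{xy}-k_{yx}$.

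For an edge $e=\{x,y\}$ we write, dropping the index $e$ when convenient,
$$
\alpha=\omega_e\ell_x,\quad\beta=\omega_e\ell_y,\quad z=\alpha+\beta,\quad j=k_{xy}-k_{yx},\quad K=k_{xy}+k_{yx}.
$$
Then $N-K\in\{0,1\}$ is $\cal G$-measurable. Let $M$ be the number of visits to $m_e$ by the jump process on vertices and midpoints.

\begin{lemma}
Given $\cal G$, the triples $(N_e,M_e,\Lambda_e)$ are independent, with the following laws.
\begin{itemize}
\item $K$ is the sum of independent Poisson variables with means $\alpha$ and $\beta$, conditioned to have difference $j$.
\item $M-N$ is Poisson with mean $z$, independent of $K$.
\item Given $N$ and $M$, $2\Lambda$ is the sum of $M$ independent standard exponential variables.
\end{itemize}
\end{lemma}

\proof Let the graph be finite; we follow \cite{HKST}. Consider a path with visited set $S$ and terminal vertex $b$, and put $v_x=\sum_yk_{xy}$. The local time $\ell_b$ is determined by the others through (\ref{T}). The joint density of the path and of $(\ell_x)_{x\in S\setminus\{b\}}$ is the product of the conductances of its steps, multiplied by
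$$
\prod_{x\in S}e^{-\omega_x\ell_x}\,\ell_x^{v_x}/v_x!\,.
$$
Fix the tree of marked steps and the numbers $k_{xy}$, and suppose that together they form a unit flow from $o$ to $b$. By the BEST theorem, there are $\prod v_x!/\prod k_{xy}!$ corresponding paths. The flow condition involves only $\cal G$-measurable quantities. So, given $\cal G$, the weight of $(k_{xy})$ is proportional to $\prod(\omega_{xy}\ell_x)^{k_{xy}}/k_{xy}!$. This proves the statement about $K$.

Visits to $m_e$ from $x$ that return to $x$ form a Poisson process of rate $\omega_e$ in the local time at $x$. These processes are independent of each other and of the motion on $V$. The holding times at $m_e$ are independent exponential variables of rate $4\omega_e$. This gives the remaining statements.

On an infinite graph, stop also on leaving a finite set $V_n$, where $V_n\uparrow V$. The same argument applies. Every vertex is visited finitely often before $T$, so all the variables attached to a fixed finite set of edges are eventually constant in $n$. The conditional laws depend only on these variables, and the statement passes to the limit. $\Box$

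\medskip
Define
$$
\Delta=|\alpha-\beta|+|j|+|M-2z|+|\Lambda-z|,\qquad D=1+\min(\Delta^2/z,\Delta),
$$
and let $\Omega_e=\{M>0\}\cup\{z\geq1\}$.

\begin{lemma}
There are absolute constants $\theta,C>0$ such that
$$
\be\Big(\frac{e^{\theta D}}{1+z};\,\Omega_e\Big)\leq Cw_e .
$$
When $s=0$, this holds with the weights {\rm(\ref{refined})}.
\end{lemma}

\proof Measure time by $t=\omega_e(L(x)+L(y))$, and let $\sigma_t=\pm1$ tell whether the process is at $x$ or at $y$. On this scale $m_e$ is visited at rate 2. Each visit adds an exponential variable of mean $1/2$ to $\Lambda$ and changes $\sigma$ with probability $1/2$. Excursions through the rest of the network change $\sigma$ at a rate $\rho$, which by reversibility does not depend on $\sigma$. The process is killed, at a rate depending on $\sigma$, when it leaves $\{x,y\}$ for good.

Continue the process beyond $T$ and beyond killing with the same jump rates. Let $j_t$ be the net number of crossings of $e$ up to time $t$, and define $M_t$ and $\Lambda_t$ similarly. Then
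$$
\int_0^t\sigma+\frac{\sigma_t}{2+2\rho},\qquad j_t-\int_0^t\sigma,\qquad M_t-2t,\qquad\Lambda_t-t
$$
are martingales. Their variance rates are at most 2, and their jumps are bounded by 1 or exponential with mean $1/2$. Put
$$
\Delta_t=1+\Big|\int_0^t\sigma\Big|+|j_t|+|M_t-2t|+|\Lambda_t-t|,
$$
so that $\Delta\leq\Delta_z$.

Let $t_0$ be the minimum of 1 and the time of the first visit to $m_e$. The event $\Omega_e=\{t_0\leq z\}$ is decided before the outcome of that visit. By the strong Markov property and Bernstein's maximal inequality,
$$
\bp\Big(\sup_{t\leq r}\Delta_t>u\ \Big|\ \Omega_e\Big)\leq Ce^{-cu^2/(r+u)},\qquad r\geq1 .
$$
Let $I_0=(0,2)$ and $I_k=[2^k,2^{k+1})$ for $k\geq1$. Let $D_k$ be the supremum of $1+\min(\Delta_t^2/t,\Delta_t)$ over $I_k$. For a small absolute $\theta$ we obtain $\be(e^{\theta D_k}\mid\Omega_e)\leq C$. Hence
\begin{equation}\label{sum}
\be\Big(\frac{e^{\theta D}}{1+z};\Omega_e\Big)\leq\sum_{k\geq0}2^{-k}\,\be(e^{\theta D_k};\,\Omega_e,\,z\in I_k)\leq C\bp(\Omega_e).
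\end{equation}
We have $\bp(M>0)\leq2\bp(N>0)$. If $t_1$ is the time of the first crossing, optional stopping gives $\bp(N>0)=\be\min(z,t_1)\geq\bp(z\geq1,M=0)$. So $\bp(\Omega_e)\leq3\bp(N>0)$, which proves the first claim.

Now let $s=0$. If $x$ or $y$ lies in the support of $\mu$, then $g_e=1$ and nothing more is needed. Otherwise repeat the argument, counting a visit to that support as killing. Then $z$ is the killing time.

Let $\kappa$ be the larger of the two killing rates. Realize the killing by thinning an independent Poisson process of rate $\kappa$. On $\Omega_e$, the event $z\in I_k$ requires a point of this process in $I_k$ after $t_0$. So the $k$th term of (\ref{sum}) is at most $C\bp(\Omega_e)\min(2^{-k},\kappa)$.

From either state, killing occurs within time 2 with probability at least $c\min(\kappa,1)$, because $\sigma$ changes at rate at least 1. Crossings occur at rate 1, so $g_e\leq C/\min(\kappa,1)$. It remains to note that $\sum_k\min(2^{-k},C/g_e)\leq C\log(2g_e)/g_e$. $\Box$

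\begin{lemma}
Let $P_e$ and $Q_e$ be the conditional laws of $N_e$ and $\Lambda_e$ given $\cal G$. There are absolute constants $u_0\geq4$ and $C,c>0$ such that for $u\geq u_0$,
\begin{equation}\label{edge}
d_u(P_e,Q_e)^2\leq Ce^{-cu}\,\be\Big(\frac{e^{\theta D}}{1+z}1_{\Omega_e}\ \Big|\ {\cal G}\Big).
\end{equation}
\end{lemma}

\proof Suppose that $u\geq4z$. Both $N$ and $\Lambda$ lie in $[0,2z+\Delta]$. So $|N-\Lambda|>u$ forces $M>0$, $\Delta>u/2\geq z$ and $D>u/2$. Now (\ref{edge}) follows from the last claim of Lemma 2.1.

Suppose that $u<4z$, so that $z>1$. We apply Lemma 2.2 three times, with a large absolute $A$. Let $D_1$ and $D_2$ be defined like $D$, but with $|\alpha-\beta|+|j|$ and $|M-2z|$, respectively, in place of $\Delta$. Both are at most $D$.

(i) The law $p$ of $K$ is log-concave with span 2, and
$$
\frac{p(k+2)}{p(k)}=\frac{4\alpha\beta}{(k+2)^2-j^2}=\frac{z^2-(\alpha-\beta)^2}{(k+2)^2-j^2}.
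$$
If $D_1\leq z/A$ and $k=z+x$ with $|x|\leq2z/A$, half the logarithm of this ratio is $-x/z+O((D_1+x^2/z)/z)$. So Lemma 2.2 applies to $K-z$ with $v=z$ and $D_1$.

(ii) For the Poisson variable $M-N$ the ratio is $z/(k+1)$. So the lemma applies to $M-N-z$ with $v=z$ and $D=1$.

(iii) Given also $M$, the variable $2\Lambda-M$ has $\psi(x)=-(x+1)/(M+x)$. If $D_2\leq2z/A$ and $|x|\leq2z/A$, then
$$
2z\psi(x)+x=\frac{x(M+x-2z)-2z}{M+x}=O(D_2+x^2/z).
$$
So the lemma applies with $v=2z$ and $D_2$.

Write $\simeq$ when the conditional laws of two variables satisfy a bound of the form (\ref{edge}). Let $Z_v$ denote an independent variable with law $\gamma_v$. Since $u<4z$, Lemmas 2.1 and 2.2 give
$$
N\simeq z+Z_z,\qquad M\simeq2z+Z_{2z},\qquad2\Lambda\simeq M+Z_{2z}\simeq2z+Z_{4z}.
$$
Thus $\Lambda\simeq z+Z_z\simeq N$. $\Box$

\medskip
We now prove the theorem. By Lemmas 3.2 and 3.3, for a large absolute $C$ there are laws $P_e'$, $Cu_e$-close to $P_e$, with
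$$
\be H(P_e',Q_e)^2\leq Cw_ee^{-u_e}.
$$
The constructions above are explicit, so these laws can be chosen $\cal G$-measurable. Given $\cal G$, couple $\bigotimes P_e$ with $\bigotimes P_e'$ coordinatewise, and then couple $\bigotimes P_e'$ maximally with $\bigotimes Q_e$. The second coupling fails with conditional probability at most $(\sum_eH(P_e',Q_e)^2)^{1/2}$. By Lemma 3.1, the two resulting fields have the laws of $(N_e)$ and $(\Lambda_e)$. Draw a walk given the first and a Brownian motion given the second. Jensen's inequality gives (\ref{main}).

If the series converges, split $E$ into finite blocks so that the square roots of the block sums are summable. Given $\cal G$, use the same construction independently in each block, and apply the Borel--Cantelli lemma. $\Box$

\section{Proof of Theorem 1.2}

In this section $\xi(R)$ and $\eta(x)$ denote total local times. We use the following form of the Ray--Knight theorem.

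\smallskip\noindent{\bf Theorem C:} (\cite{Yor}, p. 52) {\it The process $\eta(x)$, $x>0$, has the law of $(2\nu)^{-1}x^{1-2\nu}|{\bf W}(x^{2\nu})|^2$, where $\bf W$ is a planar Brownian motion started at $0$.}

\medskip
We first choose a walk whose midpoints are exactly the half-integers. The function $S(x)=x^{-2\nu}/(2\nu)$ is a decreasing scale function of $Y_\nu$. Write $S(x)=\int_0^\infty e^{-xt}m(dt)$, where $m(dt)$ is a multiple of $t^{2\nu-1}dt$. For $R\geq1$ define $x_R$ by
$$
S(x_R)=\int_0^\infty\frac{e^{-Rt}}{\cosh(t/2)}\,m(dt).
$$
Then $S(x_R)+S(x_{R+1})=2S(R+1/2)$, and
\begin{align*}
r_R:=S(x_R)-S(x_{R+1})&=\int_0^\infty2\tanh(t/2)e^{-(R+1/2)t}m(dt)\\
&=(R+1/2)^{-B}(1+O(R^{-2})).
\end{align*}
Put $r_0=1$, and let $\tilde X$ be the NN walk with resistance $r_R$ on the edge $\{R,R+1\}$. It has $\tilde p_R=B/(4R)+O(R^{-2})$.

To the right of the vertex 1, Brownian motion on its metric graph is a time change of $Y_\nu$ observed on $[x_1,\infty)$. The midpoints correspond to the points $R+1/2$, and $L(x)=x^{-B}\eta(x)/2$. Since $\eta(R+1/2)=O(R\log R)$ almost surely,
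$$
\Lambda_R=\eta(R+1/2)(1+O(R^{-2}))=\eta(R+1/2)+o(1).
$$
Also $g_R=2S(x_R)/r_R-1\asymp R$. So the series in Theorem 1.1, with the weights (\ref{refined}) and $u_R=3\log\log R$ for large $R$, converges. As $\xi(R)=(N_{R-1}+N_R)/2$, the upper bound follows for $\tilde X$.

\begin{lemma}
Under {\rm(\ref{cond})}, the total local time sequences of $X$ and $\tilde X$ have the same law on the tail $\sigma$-field, and this law is trivial.
\end{lemma}

\proof By the Cauchy--Schwarz inequality, $\sum_{R\leq i\leq2R}|p_i-B/(4i)|\to0$. Hence, for $1<B'<B$ and large $R$,
$$
\prod_{l=R+1}^i\frac{1/2-p_l}{1/2+p_l}\leq C(R/i)^{B'},\qquad i>R .
$$
So $X$ is transient and $\be\xi(R)=O(R)$. The relative entropy of the law of $X$ with respect to that of $\tilde X$ is at most $C\sum_R\be\xi(R)(p_R-\tilde p_R)^2<\infty$. This gives absolute continuity.

The pieces of $\tilde X$ between its last visits to consecutive sites are independent, and each piece visits finitely many sites. Kolmogorov's zero-one law completes the proof. $\Box$

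\medskip
Two sequences whose laws agree on the tail $\sigma$-field can be coupled so that they eventually coincide (Goldstein \cite{Go}). This transfers the upper bound to $X$.

For the lower bound, put $\lambda=\log\log R$ and
$$
A_R=\{\xi(R)=1,\ \xi(R+1)>1.4\lambda\},\qquad q_R=2^{-1.4\lambda}=(\log R)^{-a},
$$
where $a=1.4\log2<1$. Consider $\tilde X$ stopped at $R'$, with $R+2\leq R'\leq\infty$. It visits $R$ only once with probability of order $r_R/(r_R+\cdots+r_{R'-1})$. Given this, each visit to $R+1$ is followed by another with probability at most $r_R/(r_R+r_{R+1})$. For $R'=\infty$ that probability is $1/2+O(1/R)$. Hence $\bp(A_R)\asymp q_R/R$.

On $A_{R'}$ the walk never goes below $R'$ after reaching it. Therefore, for $R'\geq R+2$,
$$
\bp(A_R\cap A_{R'})\leq Cq_R\Big(\frac1{R'-R}+\frac1R\Big)\bp(A_{R'}).
$$
It follows that $\sum_{R\leq n}\bp(A_R)\asymp(\log n)^{1-a}$ and $\sum_{R,R'\leq n}\bp(A_R\cap A_{R'})\leq C(\log n)^{2-2a}$. By the Kochen--Stone lemma, infinitely many $A_R$ occur with positive probability. By Lemma 4.1 they do so almost surely, for $X$ as well.

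If the limsup in the theorem is less than $1/100$, then $A_R$ implies, for large $R$,
\begin{equation}\label{rare}
\eta(R+1/2)\leq0.02\lambda,\qquad\eta(R+3/2)\geq2.76\lambda .
\end{equation}
By Theorem C, the first event has probability at most $C\lambda/R$. Moreover,
$$
\eta(R+3/2)^{1/2}\leq(1+o(1))\big(\eta(R+1/2)^{1/2}+|Z|\big),
$$
where $Z$ is an independent standard planar normal vector. Since $(\sqrt{2.76}-\sqrt{0.02})^2/2>1.15$, the probability of (\ref{rare}) is at most $C\lambda R^{-1}(\log R)^{-1.15}$. This is summable, so (\ref{rare}) occurs only finitely often. $\Box$

\section{Proof of Theorem 1.3}

Let $S_n$ be the simple random walk. Let $N_x(n)$ be its number of crossings of $\{x,x+1\}$ in $n$ steps, and put $\Lambda_x(t)=\eta(x+1/2,t)$. It suffices to couple $N(n)$ and $\Lambda(n)$ in the supremum norm, for large $n$. We do this first at a time chosen uniformly from an interval of length $O(\sqrt n)$, and then move both times back to $n$.

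Put $b(u,d)=\binom{u+d}u2^{-u-d}$. Let $u_x$ and $d_x$ count the upward and downward departures from $x$, omitting the last departure when $x\neq S_n$. They are determined by $(S_n,N(n))$. As in Lemma 3.1, a possible value of this pair has probability
\begin{equation}\label{prod}
2\prod_{x\ {\rm visited}}\tfrac12\,b(u_x,d_x).
\end{equation}

Fix an integer $j\geq-1$. Call an integer {\it admissible at $i$} if it is odd when $i\leq j$, and even when $i>j$. Let $U_0,U_1,\ldots$ be the Markov chain with admissible values, absorbed at 0, with transition probabilities
$$
P(k,k')=\tfrac12\,b(\lfloor k'/2\rfloor,\lceil k/2\rceil-1).
$$
Thus $\lfloor U_{i+1}/2\rfloor$ is a sum of $\lceil U_i/2\rceil$ independent geometric variables of mean 1. Let $\Xi(x)$, $x\geq0$, be a squared Bessel process with dimension 2 for $x<\vartheta$ and dimension 0 for $x>\vartheta$, where $j\leq\vartheta\leq j+1$. Let $V_i$ be the admissible integer nearest to $\Xi(i)$.

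\begin{lemma}
There are absolute constants $C$ and $Z_0$ with the following property. Let $Z\geq Z_0$, let $\Xi(0)$ be non-random and let $U_0=V_0$. Stop $U$ and $V$ at their first values below $Z$. Then the laws of the stopped sequences satisfy $\KL(V\|U)\leq C/Z$.
\end{lemma}

\proof For $i\neq j$, the density of $\Xi(i+1)$ on $(0,\infty)$, given $\Xi(i)=a$, is
$$
f_d(a,a')=\tfrac12(a'/a)^{(d-2)/4}e^{-(a+a')/2}I_{d/2-1}(\sqrt{aa'}),
$$
where $d\in\{0,2\}$ is the dimension. For $i=j$, Laplace transforms show that the density is $(\vartheta-j)f_2+(1-\vartheta+j)f_0$.

Put $\zeta=|a'-a|/\sqrt a$, and call the pair $(a,a')$ regular if $\zeta\leq a^{1/10}$. Define
$$
g_d(a,a')=\frac1{\sqrt{\pi(a+a')}}\exp\Big(-\frac{(a'-a+2-d)^2}{4(a+a')}\Big).
$$
For $\zeta\leq2a^{1/10}$, Stirling's formula and $I_\nu(x)=e^x(2\pi x)^{-1/2}(1+O(1/x))$ show that for $i\neq j$
\begin{equation}\label{match}
P(a,a')\ \hbox{ and }\ 2f_d(a,a')\quad\hbox{both equal}\quad g_d(a,a')\Big(1+O\Big(\frac{1+\zeta^4}a\Big)\Big).
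\end{equation}
The agreement of the terms of relative order $a^{-1/2}$ is the essential point. For $i=j$, (\ref{match}) holds with $g_0$ and with the error $O((1+\zeta^4)/\sqrt a)$.

Let $\tau$ be the stopping index of $V$. We use the chain rule for relative entropy. By convexity, in the $i$th term we may condition on $\Xi(0),\ldots,\Xi(i-1)$ as well as on $V_i=k$. Let $m_i$ be the conditional mean of $\Xi(i)-k$, and let $q$ be the conditional law of $V_{i+1}$. For $|s|,|s'|\leq1$ and regular $(k,k')$,
$$
\frac{g_d(k+s,k'+s')}{g_d(k,k')}=1+(s-s')\frac{k'-k}{4k}+O\Big(\frac{1+\zeta^2}k\Big).
$$
Integrating over the two rounding cells, we find for $i\neq j$
$$
\frac{q(k')}{P(k,k')}=1+m_i\frac{k'-k}{4k}+O\Big(\frac{1+\zeta^4}k\Big).
$$
For $i=j$ the ratio is $1+O((1+\zeta^4)/\sqrt k)$.

Under both laws, all moments of $\zeta$ are bounded uniformly in $k$. Also $\log(1/P(k,k'))\leq k+k'$. Hence irregular pairs contribute $O(k^{-2})$ to $\sum(q\log(q/P)-q+P)$, and
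$$
\KL(q\|P(k,\cdot))\leq C\big(m_i^2/k+k^{-2}+1_{\{i=j\}}/k\big).
$$
Always $|m_i|\leq1$. If $(\Xi(i-1),V_i)$ is regular, the conditional density of $\Xi(i)$ is constant on its cell up to a factor $1+O((1+\zeta^4)/\sqrt k)$, where $\zeta$ refers to this pair. So on $\{i-1<\tau\}$,
$$
\be(m_i^2/V_i;\ V_i\geq Z\mid\Xi(0),\ldots,\Xi(i-1))\leq CV_{i-1}^{-2}.
$$
Altogether, $\KL(V\|U)\leq C/Z+C\be\sum_{i<\tau}V_i^{-2}$.

Let $\phi(a)=1/\max(a,Z/2)$. A step of $\Xi$ from $a\geq Z-1$ has mean in $[0,2]$ and second moment $4a+O(1)$. By Taylor's formula, it increases the mean of $\phi$ by at least $2a^{-2}-O(a^{-5/2})\geq a^{-2}$. Since $\phi\leq2/Z$, the last expectation is at most $C/Z$. $\Box$

\medskip
Introduce the $\sigma$-finite measures
$$
{\cal M}=\sum_{n\geq0}\bp((S_n,N(n))\in\cdot),\qquad{\cal M}'=\int_0^\infty\bp((W(t),\eta(\cdot,t))\in\cdot)\,dt .
$$
By (\ref{prod}), each value $(y,k)$ of $(S,N_0)$ with $y\geq1$ and $k$ odd has $\cal M$-mass 2. Given this value, $(N_i)_{i\geq0}$ and $(N_{-i})_{i\geq0}$ are independent chains of type $U$, with $j=y-1$ and $j=0$.

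The analogous description of ${\cal M}'$ follows from the Ray--Knight theorems (\cite{RY}, Ch. XI; cf. \cite{Le}). By the occupation formula, integration in $t$ amounts to stopping when the local time at $y$ reaches $a$, and integrating with respect to $dy\,da$. For $y>0$, the field at that time is a squared Bessel process running from $a$ in both directions from $y$. Its dimension is 2 on $[0,y]$ and 0 elsewhere.

The process of dimension 2 is reversible for Lebesgue measure. Thus on $\{W>1/2\}$ the pair $(W,\Lambda_0)$ has Lebesgue measure as its law. Given this pair, $\eta(1/2+x)$ and $\eta(1/2-x)$ are independent processes of type $\Xi$, with $\vartheta=W-1/2$ and $\vartheta=1/2$.

\begin{lemma}
For every $\eps\in(0,1/2)$ there are $J$ and $K$ such that the following holds for large $n$. Let $t$ be uniform on $I=[n,n+J\sqrt n]$ and let $m$ be uniform on the integers of $I$, each independent of its process. Then $\Lambda(t)$ and $N(m)$ can be coupled within distance $K$ with probability at least $1-C\eps$, where $C$ is absolute.
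\end{lemma}

\proof We describe the case $W>0$; the other is its mirror image. Let $y$ be the integer nearest to $W$. Let $V_x$ be the odd integer nearest to $\Lambda_x$ for $0\leq x<y$, and the nearest even integer otherwise. Put $r=\lceil\gamma\sqrt n\rceil$. Choose $\gamma$ so that, for all times in $[n,2n]$ and large $n$, the event
\begin{equation}\label{good}
W\hbox{ and all }\Lambda_x,\ -r-1\leq x\leq y,\hbox{ lie in }[r+1,\sqrt n/\gamma]
\end{equation}
or its mirror image has probability at least $1-\eps$. This is possible because Brownian local time is positive in the interior of the range.

Call $(y,V_{-r-1},\ldots,V_y)$ the {\it core}. Call the sequences $(V_{y+i})_{i\geq0}$ and $(V_{-r-1-i})_{i\geq0}$, stopped at their first values below $Z$, the {\it tails}. Here $Z$ is a constant to be chosen. Let $Q$ be the law of the core and tails under ${\cal M}'$, and let $P$ be the corresponding law for $N$ under $\cal M$.

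Let $\tilde Q$ be the measure under which the core has its $P$-law and the tails are rounded processes of dimension 0, restarted from the integer end values of the core. Then $P/\tilde Q=R_+R_-$, where each factor depends on one tail only.

{\it Step 1.} Each cell $\{y,V_0\hbox{ given}\}$ has mass 2 under both $Q$ and $\tilde Q$. Condition on a cell, and discard the rest of either side if its core falls below $r$. By Lemma 5.1 and convexity, the cores have relative entropy at most $C/r$.

A step of dimension 0 from $a$ is twice a gamma variable whose shape is Poisson with mean $a/2$. So restarting from an integer $k\geq r$ with $|k-a|\leq1$ costs at most $C/r$ in relative entropy. Thus $H(Q,\tilde Q)^2\leq C/r$ on each cell.

At most $Cn/\gamma^2$ cells meet (\ref{good}). Hence the part of (\ref{good}) on which $\tilde Q/Q<1-\eps$ has ${\cal M}'$-measure at most $C_1\sqrt n$, where $C_1=C_1(\eps,\gamma)$. The law at time $t$ is at most ${\cal M}'/|I|$, so this part has probability at most $C_1/J$.

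{\it Step 2.} Call a tail bad if its factor $R_\pm$ is less than $1-\eps$, or if $\Lambda$ exceeds $Z^2$ beyond its stopping index. Under ${\cal M}'$, given $W$ and a starting value at least $r+1$, a tail is bad with probability at most $C/(\eps\sqrt Z)$. This follows from Lemma 5.1 with $j=-1$, the restarting estimate, and the maximal inequality for non-negative martingales.

Let $F$ be the event that $W$ and the starting value of a given tail lie in $[r+1,\sqrt n/\gamma]$, and that this tail is bad. A process of type $\Xi$ started at $a$ satisfies
$$
\bp_a(\Xi(x)\leq A)\leq e\,\be_ae^{-\Xi(x)/A}\leq e^{1-a/(A+2x)} .
$$
Integrating in $a$ and $W$ gives ${\cal M}'(F)\leq C_\gamma n/(\eps\sqrt Z)$.

The event $F$ depends only on the path after its exit from $(-r,r)$. The exit time is independent of the exit side and has density at most $C/r^2$. So at any fixed time $F$ has probability at most $Cr^{-2}{\cal M}'(F)$. We fix $Z$, independently of $J$, so that this is less than $\eps$.

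{\it Step 3.} Let $J\geq C_1/\eps$. Outside probability $C\eps$, no tail is bad and $Q\leq(1-\eps)^{-3}P$ at the observed core and tails. Continue both tails with the transition law of $U$, and call the resulting profile $\hat N$. On the event just described, the law of $(y,\hat N)$ is at most $(1-\eps)^{-3}{\cal M}/|I|$.

The added parts start below $Z$ and die out. So outside probability $\eps$ their sum is at most some $K_1=K_1(Z,\eps)$. Then $\sup_x|\hat N_x-\Lambda_x|\leq K:=Z^2+K_1+1$.

By the It\^o--Tanaka formula for a periodic function, $\sum_x\Lambda_x(t)-t$ is a martingale with variance at most $Ct$, plus a bounded term. The Brownian range is of order $\sqrt n$. Hence, outside probability $C\eps$,
$$
\Big|\sum_x\hat N_x-t\Big|\leq K_2\sqrt n,
$$
where $K_2$ does not depend on $J$. Take also $J\geq K_2/\eps$. Then $\sum\hat N_x\in I$ outside probability $C\eps$.

The restriction of ${\cal M}/|I|$ to $\{\sum N_x\in I\}$ is $1+o(1)$ times the law of $(S_m,N(m))$. So the laws of $\hat N$ and $N(m)$ are within $C\eps$ in total variation. $\Box$

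\begin{lemma}
For every $\eps>0$ there are $\delta$ and $K$ such that, for $0<h\leq\delta$, the fields $\eta(\cdot,1)$ and $\eta(\cdot,1+h)$ can be coupled within distance $Kh$ with probability at least $1-3\eps$.
\end{lemma}

\proof Choose $\gamma$ so that the event $\{|W|>\gamma,\ \eta>0\hbox{ on }[0,\gamma]\}$ has probability at least $1-\eps$ at all times in $[1,2]$. Restrict ${\cal M}'$ to this event. Given $W$ and the field outside $(0,\gamma)$, the law of $\rho=\sqrt\eta$ on $[0,\gamma]$ is absolutely continuous with respect to that of a Brownian bridge.

Fix a smooth nonzero $\varphi\geq0$ supported in $(0,\gamma)$. By the Cameron--Martin theorem, the restricted measure disintegrates along the lines $\{\rho+u\varphi\}$ into measures that are absolutely continuous in $u$. On each line the time $t=\int\eta\,dx$ is a quadratic function of $u$, strictly increasing where $\rho>0$. Indexing the lines by $l$, we can therefore write the restricted measure as $g(l,t)\,\pi(dl)\,dt$. For almost every $t$, the restricted law at time $t$ is $g(l,t)\pi(dl)$.

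By the continuity of dilations in $L^1$,
$$
\int_1^2\!\!\int|g(l,t(1+h))-g(l,t)|\,\pi(dl)\,dt\to0,\qquad h\to0 .
$$
So for each small $h$ there is a $t\in[1,2]$ such that the fields at times $t$ and $t(1+h)$ can be coupled to lie on the same line with probability at least $1-2\eps$. Their difference is then $2u\varphi\rho+u^2\varphi^2$ with $u\geq0$, and its integral is $th$. Its supremum is at most
$$
th\,\max\Big(\frac{\sup\varphi\rho}{\int\varphi\rho},\ \frac{\sup\varphi^2}{\int\varphi^2}\Big).
$$
On the chosen event this is at most $Kh$ outside probability $\eps$, uniformly in $t\in[1,2]$. Brownian scaling replaces $t$ by 1. $\Box$

\begin{lemma}
For all $\eps,J>0$ there is a $K$ such that, for large $n$ and $0\leq m\leq J\sqrt n$, the profiles $N(n)$ and $N(n+2m)$ can be coupled within distance $K$ with probability at least $1-2\eps$.
\end{lemma}

\proof By Theorem B, we can choose $\gamma$ so that, with probability at least $1-\eps$, every site $x$ with $|x|\leq r+2$ is visited at least $\gamma\sqrt n$ times. Here $r=\lfloor\gamma\sqrt n\rfloor$. Let $s$ be an integer-valued function supported on $[1,r]$, non-increasing there, with at most two consecutive values there and with sum $m$. It is bounded in terms of $J/\gamma$, and $s(x)\neq s(x-1)$ for at most three $x$.

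On the above event, replacing $N$ by $N+2s$ gives a possible profile at time $n+2m$ with the same endpoint. It adds $s(x)$ to $u_x$ and $s(x-1)$ to $d_x$. With $v=u+d$ and $w=u-d$,
$$
\frac{b(u+1,d+1)}{b(u,d)}=\frac{(v+1)(v+2)}{(v+2)^2-w^2},\qquad\frac{b(u+1,d)}{b(u,d)}=\frac{v+1}{v+w+2}.
$$
Up to an error of 1, $w_x$ is the martingale $\sum_{i<n}(S_{i+1}-S_i)1_{\{S_i=x\}}$ and $v_x$ is its quadratic variation. So $\be w_x^4\leq Cn$. The logarithm of the ratio of the two probabilities (\ref{prod}) is therefore
\begin{equation}\label{lr}
\sum_x\min(s(x),s(x-1))\,\frac{w_x^2-v_x}{v_x^2}+o_P(1).
\end{equation}

We may use the martingale and its quadratic variation in (\ref{lr}), at a further cost $o_P(1)$. Then the variables $w_x^2-v_x$ are orthogonal, with second moments at most $Cn$. Their sums over subintervals of $[1,r]$, with bounded non-random weights, are thus $O_P(n^{3/4})$. Also $\sum_{x=1}^r\be|w_x^2-v_x|\leq Cn$.

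By Theorem B, the weights $n/v_x^2$ are bounded on our event and asymptotically equicontinuous on the scale $\sqrt n$. Approximating them by step functions shows that (\ref{lr}) tends to 0 in probability, uniformly in $m$. The map $N\mapsto N+2s$ is injective. So the laws of $N(n)+2s$ and $N(n+2m)$ are within $\eps+o(1)$ in total variation. $\Box$

\medskip
To finish the proof, take $J$ from Lemma 5.2. By Lemma 5.3 and scaling, $\Lambda(n)$ can be coupled within a bounded distance of $\Lambda(t)$, for every $t\in I$. By Lemma 5.4, the same holds for $N(n)$ and $N(m)$, $m\in I$, since one extra step changes a profile by 1. Gluing these couplings to that of Lemma 5.2, we obtain $\sup_x|N_x(n)-\Lambda_x(n)|\leq K$ outside probability $C\eps$. Finally, $\xi(x,n)$ is within 1 of $(N_{x-1}(n)+N_x(n))/2$. $\Box$

\section{Consequences}

Taking all $u_e$ equal in Theorem 1.1 gives the following inequality.

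\begin{corollary}
Let $m=1+\sum_e\bp(N_e>0)$ be finite. For every $x\geq1$ there is a construction with
$$
\bp\Big(\sup_e|N_e-\Lambda_e|>C(\log m+x)\Big)\leq Ce^{-x},
$$
where $C$ is absolute. For a walk with a Poisson number of steps of mean $n$ we have $m\leq n+1$, on every network.
\end{corollary}

This carries the isomorphism theorems over from continuous local times to crossing numbers. Let the network be finite, and let $\mu=1_{\{o\}}$. Let $\phi$ be the Gaussian free field on the vertices and midpoints, pinned at $o$. Its covariance is the Green function of the jump process killed at $o$.

\smallskip\noindent{\bf Theorem D:} (\cite{EKMRS}) {\it If $\phi$ is independent of $Y$, then the field $L_T+\phi^2/2$ has the law of $(\phi+\sqrt{2s})^2/2$.}

\smallskip
Combining this with Corollary 6.1, we obtain:

\begin{corollary}
For all $s\geq0$ and $x\geq1$ one can construct the stopped walk, a free field $\phi$ independent of it, and a free field $\phi'$, so that with probability at least $1-Ce^{-x}$
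$$
\max_e\Big|N_e+\omega_e\phi(m_e)^2-\omega_e\big(\phi'(m_e)+\sqrt{2s}\big)^2\Big|\leq C(\log|E|+x).
$$
The constant $C$ does not depend on the network or on $s$.
\end{corollary}

We close with the analogue of the local time statement of Theorem A for arbitrary transition probabilities. Here $\Lambda_R$ refers to the edge $\{R,R+1\}$.

\begin{corollary}
For every transient NN walk with $|p_R|<1/2$ there is a construction with
$$
\limsup_{R\to\infty}\frac{|\xi(R,\infty)-(\Lambda_{R-1}+\Lambda_R)/2|}{\log R}\leq C\quad{\rm a.s.},
$$
where $C$ is absolute. There is such a walk for which this limsup is at least $1/6$ in every construction.
\end{corollary}

\proof For the first claim, take $u_R=2\log(R+2)$ in Theorem 1.1.

For the second, let $\omega_{R,R+1}=e^{8R}$. Then $\bp(N_R\geq2k+1)=e^{-8k}$, so almost surely $N_R\leq0.3\log R$ for large $R$. Hence also $\xi(R,\infty)\leq0.3\log R$ for large $R$.

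On the other hand, $2\Lambda_R$ dominates the sum of the first two normalized holding times at $m_R$ whenever $m_R$ is visited at least twice. More generally, use the holding times accumulated between the first arrival at $R$ and the first arrival at $R+1$. There is at least a geometric number of them, with parameter $1/2$, each contributing an exponential variable of mean $1/2$ to $\Lambda_R$. So $\Lambda_R\geq{\cal E}_R$ for independent standard exponential variables ${\cal E}_R$. Since ${\cal E}_R\geq\log R$ infinitely often, $(\Lambda_{R-1}+\Lambda_R)/2\geq0.5\log R$ infinitely often, and $0.5-0.3>1/6$. $\Box$

\end{document}
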